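\documentclass[aps,prb,preprint,amsmath,amssymb]{revtex4-2}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\avg}[1]{\langle #1\rangle}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cD}{\mathcal D}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\PP}{\mathbb P}

\begin{document}

\title{Exact 1-loop corrections to the Bethe lattice solution of Anderson localization in the metallic phase}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly how a long loop modifies the Bethe lattice solution of the Anderson model in the metallic phase. For any smooth function $f$ of the local Green's function, the amplitude of a loop of length $L$, multiplied by $k^L$ ($k$ is the branching ratio), reaches a plateau when the regulator $\eta$ vanishes. The height of the plateau is the mean hyperbolic Laplacian of $f$ divided by the mean transmission $\cT$ through an edge, times $4/(k+1)$. We prove that $\ln(1/\cT)$ grows in proportion to the logarithm of the correlation volume, so that the essential singularity of the latter implies an exponential divergence of the amplitude. On random regular graphs of $N$ nodes the 1-loop correction to the logarithm of the typical density of states is $-1/(2\pi\bar\rho N\eta)$ to leading order in $\eta$, and has no finite limit, contrary to earlier numerical extrapolations. The 1-loop inverse participation ratio is $2\avg{\rho^2}/(N\bar\rho^2)$, two thirds of the value that had been anticipated. In the $M$-layer expansion we obtain the contribution of long loops in every dimension, and in $d=2$ the weak localization logarithm with its exact coefficient. The proofs cover the whole metallic phase for hoppings of random sign. For uniform hopping they hold above an explicit disorder strength, which is $W=4\pi$ for $k=2$.
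\end{abstract}

\maketitle

\section{Introduction}

Anderson localization (AL)~\cite{anderson} is under analytic control in two distant regimes. Near two dimensions the transition takes place at weak disorder and is described by the non-linear $\sigma$ model~\cite{wegner,evers}. On the Bethe lattice (BL) a closed equation for the distribution of the Green's function holds at any disorder~\cite{aat}. Its solution has a correlation volume $\Lambda$ with an essential singularity at the critical disorder~\cite{efetov,zirn,mf91,tm2},
\begin{equation}\label{eq:sing}
\ln\Lambda\propto (W_c-W)^{-1/2},
\end{equation}
a behavior that is believed to be absent in any finite dimension $d$~\cite{mf94}.

The expansion in loops around the BL~\cite{mlayer} is a way to go beyond this solution. Baroni, Garcia Lorenzana, Rizzo and Tarzia~\cite{bglrt} applied it to the metallic phase. They measured the 1-loop amplitudes by population dynamics and fitted their dependence on the length of the loop and on the regulator $\eta$. They concluded that the $1/N$ corrections on random regular graphs (RRGs) and the $1/M$ corrections on $M$-layer lattices diverge exponentially at $W_c$. The amplitudes themselves were not computed analytically. The same authors conjectured that a Goldstone mode governs the correction to the inverse participation ratio (IPR), and that its undetermined prefactor would reproduce the result of Ref.~\cite{tm1}.

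More recently, the localized side has been studied with an approximate 1-loop scheme~\cite{rtv}, and the effect of loops at large $d$ has been modeled by phenomenological flow equations~\cite{sv}. The latter work lists the $1/M$ expansion of AL as unsolved. Analytic loop sums are available for the spectral density without disorder~\cite{mpl}. The closest rigorous result we know is that of Aizenman and Warzel~\cite{aw}, who bound the mean square Green's function at distance $L$ on the tree by a constant times $k^{-L}$.

In this paper we compute the amplitude of long loops exactly, for all smooth local observables, including the sum over the external leg. The result identifies the Goldstone mode and gives its weight. It also shows that two statements of Ref.~\cite{bglrt} must be modified: the $1/N$ correction to the typical density of states (DoS) has a pole at $\eta=0$, and the 1-loop IPR differs from the IPR of a single eigenstate by a factor $2/3$. The functional form of the singularities that we find is the one expected from the supersymmetric zero mode~\cite{mf91,tm1} and from weak localization~\cite{wegner,evers}. What is new is their derivation from the microscopic loop expansion at strong disorder, with exact amplitudes and controlled errors.

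In Sec.~\ref{sec:loop} we define the 1-loop coefficient, and in Sec.~\ref{sec:model} the model. Section~\ref{sec:main} states the two main results. We apply them to the typical DoS in Sec.~\ref{sec:dos} and to the IPR in Sec.~\ref{sec:ipr}, and conclude in Sec.~\ref{sec:concl}. The proofs are in Apps.~\ref{app:apriori}--\ref{app:proof}.

\section{Loop expansion around the Bethe lattice}\label{sec:loop}

Consider a lattice of degree $k+1\ge3$ and an observable $O$ measured on a site $0$. A 1-loop diagram consists of a cycle of length $L$ joined to $0$ by a leg of length $L_1\ge0$, completed by infinite trees so that all degrees equal $k+1$. Let $\delta(L,L_1)$ be the average of $O$ on this graph minus its average on the BL. The first correction to the BL value is $\cB/N$ on a RRG of $N$ nodes and $\cB/M$ on the $M$-layer lattice~\cite{mlayer,bglrt}, where
\begin{equation}\label{eq:B}
\cB=\frac12\sum_{L\ge3}\cN_L\,\delta_L,\qquad
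\delta_L=\delta(L,0)+(k-1)\sum_{L_1\ge1}k^{L_1-1}\delta(L,L_1).
\end{equation}
The factor $(k-1)k^{L_1-1}$ counts the legs that leave a given site of the cycle. Reference~\cite{bglrt} uses $k^{L_1}$, but the exact count is needed to obtain constants.

A RRG contains on average $k^L/(2L)$ cycles of length $L$ at large $N$~\cite{wormald}, so that $\cN_L=k^L$. For the $M$-layer version of $\mathbb Z^d$ one has $k=2d-1$, and $\cN_L$ is the number of closed, cyclically non-backtracking walks of length $L$ from a site. The Ihara--Bass formula~\cite{bass} gives
\begin{equation}
\cN_L=\int\frac{d^dq}{(2\pi)^d}\,(\alpha_+^L+\alpha_-^L)+(d-1)[1+(-1)^L],
\end{equation}
where $\alpha_\pm$ are the roots of $\alpha^2-2\alpha\sum_\mu\cos q_\mu+k=0$. Near $q=0$ the larger root is $k[1-q^2/(k-1)+O(q^4)]$, and $q=(\pi,\dots,\pi)$ contributes the same up to a sign $(-1)^L$. Hence $\cN_L=0$ for odd $L$, while for even $L$
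\begin{equation}\label{eq:NL}
\cN_L=2k^L\Big(\frac{d-1}{2\pi L}\Big)^{d/2}[1+O(1/L)].
\end{equation}

As in Ref.~\cite{bglrt}, the object of study is the coefficient~\eqref{eq:B}. The limit of large $N$ or $M$ is thus taken before $\eta\to0$, and we do not estimate diagrams with more loops.

\section{The model}\label{sec:model}

We consider
\begin{equation}
\mathcal H=-\sum_{\langle ij\rangle}t_{ij}\,(|i\rangle\langle j|+|j\rangle\langle i|)+\sum_i\epsilon_i|i\rangle\langle i| .
\end{equation}
The $\epsilon_i$ are independent, with a bounded density $p$ of compact support which is bounded away from zero on some interval. The box of width $W$ is the main example. The hoppings are either all equal to $1$ (uniform hopping) or independent fair signs. The two choices have the same BL solution, and differ only through the product $\sigma=\pm1$ of the hoppings around a loop.

Let $z=E+i\eta$ with $0<\eta\le1$, let $G=\langle0|(\mathcal H-z)^{-1}|0\rangle$, and let $\rho=\im G/\pi$ and $\bar\rho=\avg\rho$. On the BL the cavity fields and $G$ obey, in distribution~\cite{aat},
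\begin{equation}\label{eq:cav}
g=\frac1{\epsilon-z-\sum_{j=1}^kg_j},\qquad G=\frac1{\epsilon-z-\sum_{j=1}^{k+1}g_j}.
\end{equation}
Throughout, $g,\tilde g,g_j$ are independent cavity fields and $y,\tilde y,y_j$ are their imaginary parts. Two BL averages enter our results:
\begin{equation}
\Lambda=e^{-\avg{\ln\im G}},\qquad \cT=\Big\langle\frac{4y\tilde y}{|1-g\tilde g|^2}\Big\rangle .
\end{equation}
The first is the estimator of the correlation volume used in Ref.~\cite{bglrt}, and the metallic phase is the region where it stays bounded as $\eta\to0$. The second is the mean Landauer transmission through an edge joining two branches.

The observables are functions $f(G)$ on the upper half-plane. Define
\begin{equation}
X(x)=\frac{1+|x|^2}{\im x}=X(-1/x).
\end{equation}
We call a smooth function \emph{tame} if it and each of its derivatives are bounded by a constant times a power of $X$, or by such a power in each argument if there are several. Examples are $\ln\rho$, $\rho^s$ and $|G|^2$. The hyperbolic Laplacian is $\cD f=(\im G)^2\Delta f$, where $\Delta=4\partial\bar\partial$.

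\section{The amplitude of long loops}\label{sec:main}

For uniform hopping we shall use a condition on the characteristic function $\hat p$ of the disorder:
\begin{equation}\label{eq:cond}
k\,\|\hat p\|_{L^q(0,\infty)}<1\quad\text{for some }1\le q<\infty .
\end{equation}

\begin{theorem}\label{th:1}
Let the hoppings have random signs, or let them be uniform and assume~\eqref{eq:cond}. For every $\Lambda_0$ there are $\eta_0>0$ and $\theta<1$ such that, if $\eta\le\eta_0$ and $\Lambda\le\Lambda_0$, every tame $f$ satisfies
\begin{align}
k^L\delta_L&=\lambda^L\Big[\frac{4\avg{\cD f}}{(k+1)\cT}+O(\eta)\Big]+O(\theta^L),\label{eq:main}\\
\lambda&=1-\frac{4\pi\bar\rho}{(k+1)\cT}\,\eta+O(\eta^2).\label{eq:lambda}
\end{align}
The errors are uniform in $L$ and $\eta$. They depend on $k$, $p$, $E$, $\Lambda_0$ and $f$.
\end{theorem}

The mechanism is the following. A loop adds to the self-energy of its base a term $2\sigma c$, where $c$ is the propagator around the loop. Current conservation forces $k^L\avg{|c|^2}$ to approach a constant at $\eta=0$. This is the Goldstone mode, and it couples to the Laplacian of the observable. The other terms that are even in $\sigma$ decay exponentially relative to $k^{-L}$. A second conservation law sums the leg in closed form.

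Condition~\eqref{eq:cond} serves only to discard the term odd in $\sigma$. Without it, Eq.~\eqref{eq:main} still holds for the average of the periodic and antiperiodic loops. For the box distribution the condition reads $W>2k^qI_q$, with
\[
I_q=\int_0^\infty\Big|\frac{\sin x}{x}\Big|^qdx\le{\rm Si}(\pi)+\frac{2\zeta(q)}{\pi^q},\qquad I_2=\frac\pi2 .
\]
It therefore holds in the following ranges, each of which includes the band-center transition:
\begin{center}
\begin{tabular}{c|c|c|c}
$k$ & $q$ & range & $W_c$\\ \hline
$2$ & $2$ & $W>4\pi\simeq12.6$ & $18.17$~\cite{tm2}\\
$3$ & $2$ & $W>9\pi\simeq28.3$ & $\simeq35$~\cite{sls}\\
$5$ & $3/2$ & $W\ge63$ & $\simeq73$~\cite{bglrt}\\
large & $1+1/\ln k$ & $W>[4e/\pi+o(1)]\,k\ln k$ & $\simeq4k\ln k$~\cite{bapst}
\end{tabular}
\end{center}

The second result controls the amplitudes as the transition is approached.

\begin{theorem}\label{th:2}
There are $a,c,C>0$, depending only on $k$ and on upper bounds for $p$ and $|\epsilon|+|E|$, such that for all $0<\eta\le1$
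\begin{equation}\label{eq:T}
c\Lambda^{-2}\le\cT\le C\Lambda^{-a},\qquad
\avg{\rho^2}\ge c\Lambda^a\,(\bar\rho-\Lambda^{-1/4})_+^2 .
\end{equation}
\end{theorem}

In particular $\ln(1/\cT)$ and $\ln\Lambda$ are of the same order when $\Lambda$ is large. Taking Eq.~\eqref{eq:sing} from the literature, $1/\cT$ diverges exponentially in $(W_c-W)^{-1/2}$. In the next two sections we assume the hypotheses of Theorem~\ref{th:1}.

\section{1-loop corrections to the typical DoS}\label{sec:dos}

For $f=\ln\rho$ one has $\cD f=-1$. The plateau of $k^L\delta_L$ is then $-4/[(k+1)\cT]$, which is negative and diverges at the transition. The plateau is already present in the diagram without a leg, for which (App.~\ref{app:proof})
\begin{equation}\label{eq:noleg}
k^L\delta(L,0)=\lambda^L\Big[-\frac{4k}{\cT}\Big\langle\frac{y_1y_2}{(y_1+\dots+y_{k+1})^2}\Big\rangle+O(\eta)\Big]+O(\theta^L).
\end{equation}

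In Ref.~\cite{bglrt} this amplitude was taken to be proportional to the connected correlation $C_{\rm BL}(L)$ of $\ln\rho$ on the tree, and both were given a cutoff at large $L$. We show in App.~\ref{app:proof} that $k^LC_{\rm BL}(L)=O(\theta^L)$. The correlation function thus does have a cutoff, but the loop amplitude does not, and their proportionality can only hold at intermediate lengths.

\subsection{$1/N$ corrections on RRGs}

Inserting Eq.~\eqref{eq:main} in Eq.~\eqref{eq:B} with $\cN_L=k^L$ gives a geometric series. The transmission cancels between the amplitude and $1-\lambda$, leaving
\begin{equation}\label{eq:rrg}
\cB=\frac{\avg{\cD f}}{2\pi\bar\rho\,\eta}+O(1).
\end{equation}
For the typical DoS the correction is therefore
\begin{equation}\label{eq:rrglog}
\frac{\cB}{N}=-\frac1{2\pi\bar\rho N\eta}+\frac{O(1)}{N}.
\end{equation}
The leading term is the ratio of the mean level spacing to $2\pi\eta$. In contrast with the extrapolation of Ref.~\cite{bglrt}, the $1/N$ coefficient has no finite limit as $\eta\to0$. If Eq.~\eqref{eq:rrglog} is extrapolated to the crossover scale $\eta\sim1/\Lambda$, it gives a correction of order $\Lambda/N$, in line with the large finite-size effects reported there. For the mean DoS one has $\cD f=0$ and there is no pole.

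\subsection{$1/M$ corrections on euclidean lattices}

In $d=2$ one has $k=3$, and Eq.~\eqref{eq:NL} gives $\cN_L\simeq3^L/(\pi L)$ for even $L$. Since $\sum_{L\,\rm even}\lambda^L/L=-\frac12\ln(1-\lambda^2)$, we find
\begin{equation}\label{eq:2d}
\cB=\frac{\avg{\cD f}}{4\pi\cT}\,\ln\frac1\eta+O(1).
\end{equation}
The correction to $\avg{\ln\rho}$ diverges to $-\infty$ at every disorder covered by Theorem~\ref{th:1}, with a coefficient that itself diverges exponentially at $W_c$. For $f=\rho^s$ the relative correction is $s(s-1)\ln(1/\eta)/(4\pi\cT M)$. This is the 1-loop multifractal correction of the $\sigma$ model~\cite{wegner,evers}, with dimensionless conductance $2\cT M$. The loop expansion thus fixes the coupling of the $\sigma$ model, to leading order in $1/M$, without any weak-disorder approximation.

For $d\ge3$ the coefficient $\cB$ stays bounded as $\eta\to0$. The loops longer than $L_0$ contribute
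\begin{equation}\label{eq:tail}
\frac12\sum_{L>L_0}\cN_L\delta_L=\frac{2}{d(d-2)}\Big(\frac{d-1}{2\pi}\Big)^{d/2}\,\frac{\avg{\cD f}+o(1)}{\cT\,L_0^{d/2-1}}
\end{equation}
when $L_0\to\infty$ and $\eta L_0\to0$. Raising the dimension changes the power of $L_0$, but leaves the factor $1/\cT\ge\Lambda^a/C$ untouched. The amplitude of the long-loop correction to the typical DoS is therefore exponentially divergent in every finite dimension.

We have not bounded, uniformly near $W_c$, the length beyond which Eq.~\eqref{eq:tail} applies, nor the contribution of shorter loops. For $d\ge3$, Eq.~\eqref{eq:tail} thus makes exact the exponential factor on which the argument of Ref.~\cite{bglrt} rests, but it is not by itself a proof that the upper critical dimension is infinite.

\section{1-loop corrections to the IPR on the RRG}\label{sec:ipr}

Reference~\cite{bglrt} extracts the IPR from the 1-loop term of $\eta\avg{|G|^2}/(\pi\bar\rho)$. For $f=|G|^2$ one has $\cD f=4\pi^2\rho^2$, so the plateau in Eq.~\eqref{eq:main} is $16\pi^2\avg{\rho^2}/[(k+1)\cT]$. This proves the $k^{-L}$ decay observed numerically in that work, and Eq.~\eqref{eq:lambda} gives the exponential cutoff that was fitted there. From Eq.~\eqref{eq:rrg},
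\begin{equation}\label{eq:ipr}
N I_2^{\rm 1loop}=\frac{\eta\,\cB}{\pi\bar\rho}=2\,\frac{\avg{\rho^2}}{\bar\rho^2}+O(\eta).
\end{equation}
By Theorem~\ref{th:2}, the right-hand side grows at least as a power of $\Lambda$ at a transition where $\bar\rho$ stays positive.

The supersymmetric result for a single eigenstate is $NI_2=3\avg{\rho^2}/\bar\rho^2$~\cite{tm1}. The 1-loop term does not reproduce it, because the limits $N\to\infty$ and $\eta\to0$ do not commute. The following interpretation, which plays no role in the derivation, accounts for the difference. In an ergodic state $\psi(i)^2$ behaves as $\rho_i/(N\bar\rho)$ times the square of a standard Gaussian variable. For $\eta$ below the level spacing one measures the second moment of this square, which is $3$. For $\eta$ above the level spacing the mean is already included in the BL term, and the pole measures the variance, which is $2$.

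\section{Conclusions}\label{sec:concl}

We have obtained the amplitude of long loops in the metallic phase in closed form. It depends on the observable only through the mean of its hyperbolic Laplacian, and on the distance from the transition through the transmission $\cT$, whose logarithm scales as that of the typical DoS. This replaces the fits of Ref.~\cite{bglrt} at large $L$ by exact expressions. It gives the leading singularity of the full 1-loop coefficient on RRGs and in two dimensions, and the long-loop contribution in all higher dimensions.

Two steps remain for $d\ge3$: a bound on the crossover length near $W_c$, and the control of higher orders. Equations~\eqref{eq:2d} and~\eqref{eq:tail} suggest that the series should be organized in powers of $1/(M\cT)$.

\appendix

\section{Bounds on the cavity fields and proof of Theorem~\ref{th:2}}\label{app:apriori}

In the first two subsections, constants depend only on the parameters listed in Theorem~\ref{th:2}.

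\subsection{Logarithmic bounds}

Integrating over $\epsilon$ in Eq.~\eqref{eq:cav} gives $\PP(|g|>t)\le C/t$. Together with $|1/g|\le C+\sum_j|g_j|$, this yields $\avg{|\ln|g||}\le C$. Both bounds also hold for $G$. The imaginary part of Eq.~\eqref{eq:cav} is the Ward identity
\begin{equation}\label{eq:ward}
y=|g|^2\Big(\eta+\sum_{j=1}^ky_j\Big),\qquad \im G=|G|^2\Big(\eta+\sum_{j=1}^{k+1}y_j\Big).
\end{equation}
Following Ref.~\cite{asw}, we average the logarithm of the first relation and obtain $\avg{\ln[(\eta+\sum_jy_j)/y_1]}=-\avg{\ln|g|^2}\le C$. Hence $\avg{|\ln(y_1/y_2)|}\le C$ and $\avg{\ln_+(\eta/y)}\le C$. The second relation then gives $\avg{|\ln(\im G/y_1)|}\le C$. We conclude that
\begin{equation}\label{eq:log}
\avg{|\ln(\Lambda y)|}\le C,\qquad \Lambda\eta\le C .
\end{equation}

\subsection{Proof of Theorem~\ref{th:2}}

The lower bound on $\cT$ follows from Jensen's inequality, Eq.~\eqref{eq:log} and $|1-g\tilde g|^2\le(1+|g|^2)(1+|\tilde g|^2)$. The other two bounds are trivial for bounded $\Lambda$, so we take $\Lambda$ large.

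For $j=1,2$ write $-1/g=g_j+B_j$, where $B_j$ is independent of $g_j$ and $\im B_j>0$. Then $X(g)\le2(1+|B_j|^2)X(g_j)$. Choose $R>1$ such that $2(1+|B_j|^2)\le R$ with probability at least $7/8$, and let $F(t)=\PP(X(g)\le t)$. Inclusion--exclusion over $j=1,2$ gives
\[
F(Rt)\ge\tfrac74F(t)-F(t)^2\ge\tfrac32F(t)\qquad\text{if }F(t)\le\tfrac14 .
\]
Since $X(g)\ge1/y$, Eq.~\eqref{eq:log} shows that $F(c\Lambda)\le1/4$ for a small $c$. Iterating downwards, $F(t)\le C(t/\Lambda)^b$ with $b=\ln(3/2)/\ln R$. Therefore, for some $a>0$,
\begin{equation}\label{eq:ytail}
\PP(y>\Lambda^{-1/2})\le\PP(|g|>\Lambda^{1/8})+F(2\Lambda^{3/4})\le C\Lambda^{-a}.
\end{equation}

Write $1/g=\epsilon-\xi-i\gamma$, with $\xi$ and $\gamma>0$ independent of $\epsilon$. The transmission equals
\[
\frac{4\gamma\tilde y}{(\epsilon-\xi-{\rm Re}\,\tilde g)^2+(\gamma+\tilde y)^2}.
\]
It is at most $1$, and its average over $\epsilon$ is at most $C\tilde y$. Hence $\cT\le\avg{\min(1,C\tilde y)}\le C\Lambda^{-a}$, after decreasing $a$ if necessary.

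Finally, by Eqs.~\eqref{eq:ward} and~\eqref{eq:log}, the event $\im G>\Lambda^{-1/4}$ requires $|G|>\Lambda^{1/16}$ or $y_j>\Lambda^{-1/2}$ for some $j$. Its probability is at most $C\Lambda^{-a}$, again with a smaller $a$. The Cauchy--Schwarz inequality gives $\pi\bar\rho\le\Lambda^{-1/4}+C\avg{\rho^2}^{1/2}\Lambda^{-a/2}$, which completes the proof.\qed

\subsection{Moments in the metallic phase}

From now on $\Lambda\le\Lambda_0$. Constants may depend on $\Lambda_0$ and on $p$, but never on $\eta$. We claim that
\begin{equation}\label{eq:mom}
\avg{X(g)^r}\le C_r\quad\text{for every }r .
\end{equation}
The argument is a bootstrap of the kind used in Ref.~\cite{aw}. By Eq.~\eqref{eq:ward},
\[
\frac1y\le(k+1)\Big[\frac{|\epsilon-z|^2}{\max_jy_j}+\sum_j\frac{|g_j|^2}{y_j}\Big],\qquad \frac{|g_j|^2}{y_j}\le\frac1{\max_ly_{jl}},
\]
where the $y_{jl}$ belong to the $k$ children of $j$. Thus $F_1(t)=(k+1)\PP(1/y>t)$ satisfies $F_1(C_1t)\le F_1(t)^2$ for some $C_1>1$. By Eq.~\eqref{eq:log}, $F_1(t_0)\le1/2$ for some $t_0$, so that $F_1(C_1^nt_0)\le2^{-2^n}$. All moments of $1/y$ are therefore bounded. The same is true of $|g|^2/y\le1/y_1$, which proves Eq.~\eqref{eq:mom}.

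\section{Transfer operators along a chain}\label{app:transfer}

A site of a chain carries the variable $A=\epsilon-z-\sum_{j=1}^{k-1}g_j$. By Eq.~\eqref{eq:mom}, $Z=X(-A)$ has bounded moments of all orders. For $x$ in the closed upper half-plane, the point $x'=1/(A-x)$ satisfies
\begin{equation}\label{eq:step}
|x'|\le Z,\qquad(1+|x|)|x'|\le3Z^2,\qquad X(x')\le2Z(1+|x|^2).
\end{equation}
Given independent copies $A_j$ and a starting point $v_0=x$, set $v_j=1/(A_j-v_{j-1})$ and $c_n=v_1\cdots v_n$. We write $\cZ_n$ for any fixed power of $Z_1Z_2Z_{n-1}Z_n$, omitting indices outside $1,\dots,n$. The value of $\theta<1$ may be increased finitely many times below, for instance to absorb a factor $n$.

Define
\[
\cL_{ab}\phi(x)=\avg{x'^a\,\bar x'^b\,\phi(x')},\qquad K=k\cL_{11},
\]
so that $\cL_{ab}^n\phi(x)=\avg{c_n^a\bar c_n^b\phi(v_n)}$. Let $K_*$ be defined as $K$, with the additional factor $s=[\im x/(\im x-\im A)]^{1/2}\le1$ inside the average. We use the norm $\|\phi\|=\sup_x(1+|x|^2)|\phi(x)|$. By Eq.~\eqref{eq:step}, the operators $K$, $K_*$ and $\cL_{20}$ are bounded in this norm. Their squares map any function with $|\phi|\le X^r$ to a function of bounded norm. We set $\tau=\cT/4$.

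\subsection{The Goldstone mode and the gap}

\begin{lemma}\label{lem:gap}
One has $\|(k\cL_{20})^n\|+\|K_*^n\|\le C\theta^n$. For small $\eta$,
\[
K^n\phi=\lambda^n h\,\ell(\phi)+O(\theta^n\|\phi\|),
\]
where $\lambda$ is given by Eq.~\eqref{eq:lambda}, $\ell(h)=1$ and $h(0)=\avg y+O(\eta)$. Moreover $\ell(\phi)=\avg{y\phi(g)}/\tau+O(\eta)$ whenever $|\phi|\le X^r$.
\end{lemma}

\begin{proof}
\emph{Ward identities.} Let
\[
h_0(x)=\Big\langle\frac{y}{|1-xg|^2}\Big\rangle,\qquad\ell_0(\phi)=\avg{y\phi(g)},
\]
so that $\ell_0(h_0)=\tau$. The quantity $(1+|x|^2)(1+|g|^2)/|1-xg|^2$ lies between $1$ and $X(g)^2$. Hence $(1+|x|^2)h_0(x)$ and $\tau$ are bounded above and below.

The point $g'=1/(A-g)$ is again a cavity field, and $Kh_0(x)=k\avg{|g'|^2y/|1-xg'|^2}$. By symmetry among the $k$ children and Eq.~\eqref{eq:ward}, the factor $k|g'|^2y$ can be replaced by $\im g'-\eta|g'|^2$. The same replacement can be made in $\ell_0(K\phi)$. This gives
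\begin{equation}\label{eq:wardK}
Kh_0=h_0-\eta\Big\langle\frac{|g|^2}{|1-xg|^2}\Big\rangle,\qquad
\ell_0(\phi-K\phi)=\eta\avg{|g|^2\phi(g)} .
\end{equation}
Thus $\hat K=h_0^{-1}Kh_0$ is a positive kernel whose total mass lies in $[1-C\eta,1]$.

\emph{A lower bound on the law of $A$.} We show that this law dominates $c$ times the Lebesgue measure on a disc of fixed radius $r_0$. The center $A_*$ of the disc lies in a fixed compact subset of the open lower half-plane.

Expanding one of the fields, write $A=\epsilon-U-1/(\epsilon_1-V)$, with $(U,V)$ independent of $(\epsilon,\epsilon_1)$. By Eq.~\eqref{eq:mom}, with probability at least $1/2$ the pair $(U,V)$ lies in a fixed compact set on which $\im V\ge c$. For any $\kappa>0$, some cell of diameter $\kappa$ in this set therefore has probability at least $c(\kappa)$.

Take $\epsilon$ and $\epsilon_1$ well inside the interval where $p$ is bounded below, with $|\epsilon_1-{\rm Re}\,V|\ge c$ on the cell. The Jacobian of $(\epsilon,\epsilon_1)\mapsto A$ is $|\im(\epsilon_1-V)^{-2}|$. It is bounded above and below, and the second derivatives are bounded. By the inverse function theorem, for each $(U,V)$ in the cell the image covers a disc of radius $2r_0$, with $r_0$ independent of $\kappa$. For small $\kappa$ these discs contain a common disc of radius $r_0$, as claimed.

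\emph{Mixing.} The second iterate of $x\mapsto1/(A_*-x)$ sends the closed half-plane into a fixed compact subset of the open one. By the Schwarz--Pick lemma the iterates converge, uniformly in $x$ and $A_*$, to a fixed point $x_*$. There are thus fixed $n_0$ and $r_1\le r_0$ such that $|v_{n_0-2}-x_*|<r_0/4$ whenever $A_1,\dots,A_{n_0-2}$ lie within $r_1$ of $A_*$. This event has probability at least $c$.

Since $A_j=1/v_j+v_{j-1}$, the conditional law of $(v_{n_0-1},v_{n_0})$ on this event dominates $c$ times the Lebesgue measure on $D\times D$. Here $D$ is a disc of small fixed radius around $x_*$. On these trajectories the weight $k^{n_0}|c_{n_0}|^2h_0(v_{n_0})/h_0(x)$ is bounded below. Consequently $\hat K^{n_0}(x,\cdot)$ dominates $c$ times the uniform law on $D$, for every $x$.

The operator $k\cL_{20}$ differs from $K$ by a phase $v_j/\bar v_j$ at each step. On the component just constructed, $v_{n_0-1}$ is uniform on $D$ and independent of the other $v_j$, and the average of its phase has modulus at most $1-c$. On the same component $s\le1-c$ at the last step. After conjugation by $h_0$, both $(k\cL_{20})^{n_0}$ and $K_*^{n_0}$ therefore have supremum norm at most $1-c$. This proves the first claim.

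\emph{The leading eigenvalue.} Normalize $\hat K$ to a Markov kernel $\Pi$. By Doeblin's theorem, $\Pi^n$ converges in norm to a rank-one projector, at an exponential rate that is uniform in $\eta$. Since $\hat K=\Pi+O(\eta)$, the perturbation theory of an isolated simple eigenvalue~\cite{kato} gives the stated form of $K^n$, with $\lambda=1+O(\eta)$ and $h=h_0[1+O(\eta)]$.

Apply the second identity in Eq.~\eqref{eq:wardK} to $h$:
\[
1-\lambda=\frac{\eta\avg{|g|^2h_0(g)}}\tau+O(\eta^2).
\]
Because $G=g/(1-g\tilde g)$, the numerator is $\eta\avg{|G|^2\tilde y}$. By Eq.~\eqref{eq:ward} it equals $\eta\pi\bar\rho/(k+1)+O(\eta^2)$, which is Eq.~\eqref{eq:lambda}.

Any $\phi$ of bounded norm can be written as $\ell(\phi)h+(1-K)\chi$, with $\chi=\sum_nK^n[\phi-\ell(\phi)h]$ and $\|\chi\|\le C\|\phi\|$. Equation~\eqref{eq:wardK} then gives $\ell_0(\phi)=\tau\ell(\phi)+O(\eta)$. If only $|\phi|\le X^r$, apply this to $K^2\phi$, using $\ell(\phi)=\lambda^{-2}\ell(K^2\phi)$ and $\ell_0(K^2\phi)=\ell_0(\phi)+O(\eta)$.
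\end{proof}

\subsection{Higher powers of the propagator}

\begin{lemma}\label{lem:three}
For every starting point $x$, $\ \avg{|c_n|^3\cZ_n}\le C(\theta/k)^n(1+|x|)^{-3}$.
\end{lemma}

\begin{proof}
For $n\le4$ use Eq.~\eqref{eq:step}. Otherwise let $m=n-2$. The factor $s$ at step $j$ satisfies $s_j^2=|v_j|^2\im v_{j-1}/\im v_j$, so that
\[
|v_3\cdots v_m|=s_3\cdots s_m\,(\im v_m/\im v_2)^{1/2}.
\]
By Eq.~\eqref{eq:step}, the average over the last two sites is at most $C(1+|v_m|)^{-3}$. Multiplied by $(\im v_m)^{1/2}$, this is a function of $v_m$ of bounded norm. The sites $3,\dots,m$ act on it as $(K_*/k)^{m-2}$, which is $O((\theta/k)^n)$. What remains is the average of $|v_1v_2|^3(\im v_2)^{-1/2}$ times a power of $Z_1Z_2$. It is at most $C(1+|x|)^{-3}$, again by Eq.~\eqref{eq:step}.
\end{proof}

\subsection{The term odd in the propagator}

The next lemma is needed only for uniform hopping. The Bessel kernel and the use of interpolation bounds for it go back to the supersymmetric transfer matrix~\cite{ck}.

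\begin{lemma}\label{lem:odd}
Assume~\eqref{eq:cond}. If $\phi$ is tame, then $|\cL_{10}^n\phi(x)|\le C(\theta/k)^nX(x)^r$ for some $r$.
\end{lemma}

\begin{proof}
Consider first a function in the Hardy space $H^2$, written as $\chi(x)=\int_0^\infty e^{itx}\hat\chi(t)\,dt$. For $\im w<0$,
\[
\frac{e^{it/w}}w=i\int_0^\infty e^{-it'w}J_0(2\sqrt{tt'})\,dt' .
\]
Taking $w=A-x$, we see that $\cL_{10}$ acts on $\hat\chi$ as $i\xi J$. Here $J$ is the Hankel transform with kernel $J_0(2\sqrt{tt'})$, and $\xi(t)=\avg{e^{-itA}}$ satisfies $|\xi|\le|\hat p|\le1$.

The transform $J$ is unitary on $L^2$ and has norm at most $1$ from $L^1$ to $L^\infty$. By interpolation it has norm at most $1$ from $L^\nu$ to the dual space $L^{\nu'}$, where $1/\nu-1/\nu'=1/q$. H\"older's inequality then gives, for $m\ge2$,
\[
\|\cL_{10}^m\|_{H^2}\le\|\xi\|_{2q}^2\|\xi\|_q^{m-2}\le\|\hat p\|_q^{m-1}\le C(\theta/k)^m .
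\]

For a general $\phi$ let $\phi_n=\cL_{10}^n\phi$, with $n\ge2$. By Eq.~\eqref{eq:step} this function is $O(1/(1+|x|))$. Both $c_n$ and $v_n$ are holomorphic in $x$, with $\partial v_n/\partial x=c_n^2$. Hence $\bar\partial\phi_n=\avg{c_n\bar c_n^2\,\bar\partial\phi(v_n)}$, which is bounded by Lemma~\ref{lem:three}. Its Cauchy transform
\[
\omega_n(x)=\frac1\pi\int_{\im w>0}\frac{\bar\partial\phi_n(w)}{x-w}\,d^2w
\]
satisfies $|\omega_n|\le C(\theta/k)^n/(1+|x|)$.

The difference $\chi_n=\phi_n-\omega_n$ is holomorphic and belongs to $H^2$. It obeys $\chi_{n+1}=\cL_{10}\chi_n+(\cL_{10}\omega_n-\omega_{n+1})$. The term in parentheses is holomorphic and bounded by $C(\theta/k)^n/(1+|x|)$, so its $H^2$ norm is $O((\theta/k)^n)$. Iterating gives $\|\chi_n\|_{H^2}\le Cn(\theta/k)^n$. We conclude with $|\chi_n(x)|\le C\|\chi_n\|_{H^2}(\im x)^{-1/2}$.
\end{proof}

\section{Correlations between the two ends of a chain}\label{app:ends}

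Now take $v_0=0$. The Green's function of the open chain $1,\dots,n$, restricted to its two ends, is
\[
\mathcal G=\begin{pmatrix}u_n&c_n\\c_n&v_n\end{pmatrix},\qquad u_j=u_{j-1}+c_j^2/v_j,\quad u_0=0 .
\]
Its law is symmetric under $u_n\leftrightarrow v_n$.

For $n\ge2$ the Schur complement formula gives $-\im\mathcal G^{-1}\ge\gamma$, where $\gamma=\min(-\im A_1,-\im A_n)$. It follows that $\|\mathcal G\|\le1/\gamma$ and $\im\mathcal G\ge\gamma/\|\mathcal G^{-1}\|^2$. The first of these bounds, applied to the chain $2,\dots,n-1$, gives $\|\mathcal G^{-1}\|\le C\cZ_n$. Therefore
\begin{equation}\label{eq:ends}
|c_n|,\ X(u_n),\ X(v_n),\ X(u_n+v_n\pm2c_n)\ \le\ C\cZ_n .
\end{equation}
In particular Lemma~\ref{lem:three} also bounds $\avg{|c_n|^4\cZ_n}$. Since $X$ is convex, a bound on $X$ at two points holds on the segment between them. We use this in all Taylor expansions below.

\begin{lemma}\label{lem:ends}
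Let $\Phi(u,v)$ and $\phi(x)$ be tame, and let $R_m\phi=\cL_{00}^m\phi-\avg{\phi(g)}$. For small $\eta$:
\begin{enumerate}
\item[(a)] $k^n\avg{c_n^2\Phi(u_n,v_n)}=O(\theta^n)$. Under~\eqref{eq:cond} the same holds with $c_n$ in place of $c_n^2$.
\item[(b)] $k^n\avg{|c_n|^2\Phi(u_n,v_n)}=\lambda^n[\avg{y\tilde y\,\Phi(g,\tilde g)}/\tau+O(\eta)]+O(\theta^n)$.
\item[(c)] The functions $(k/\theta)^mR_m\phi$ are tame, uniformly in $m$.
\item[(d)] $k^n[\avg{\Phi(u_n,v_n)}-\avg{\Phi(g,\tilde g)}]=O(\theta^n)$.
\end{enumerate}
Each constant is controlled by finitely many of the bounds that define tameness.
\end{lemma}

\begin{proof}
Let $\Phi_1=\Phi(u_1,\cdot)$ and $\Phi_j=\Phi(u_j,\cdot)-\Phi(u_{j-1},\cdot)$ for $j\ge2$. Conditioning on the first $j$ sites gives
\begin{equation}\label{eq:tele}
\avg{c_n^a\bar c_n^b\Phi(u_n,v_n)}=\sum_{j=1}^n\avg{c_j^a\bar c_j^b\,(\cL_{ab}^{n-j}\Phi_j)(v_j)} .
\end{equation}
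By Eq.~\eqref{eq:step}, $X(u_j)$ and $X(u_{j-1})$ are bounded by a power of $Z_1Z_2$, and $1/|v_j|\le X(v_j)\le C\cZ_j$. Hence $\Phi_j$ and each of its derivatives are bounded by $C|c_j|^2\cZ_jX^r$.

(a) By Lemma~\ref{lem:gap}, or Lemma~\ref{lem:odd} in the odd case, the $j$th term of Eq.~\eqref{eq:tele} is at most $C(\theta/k)^{n-j}\avg{|c_j|^3\cZ_j}$. By Lemma~\ref{lem:three} this is $O((\theta/k)^n)$.

(b) The same estimates give
\[
k^n\avg{|c_n|^2\Phi}=\sum_{j=1}^n\lambda^{n-j}b_j+O(n\theta^n),\qquad b_j=k^j\avg{|c_j|^2h(v_j)\ell(\Phi_j)}=O(\theta^j).
\]
For small $\eta$ we have $\lambda\ge(1+\theta)/2$. The right-hand side is then $\lambda^nB(\Phi)+O(n\theta^n)$, with $B(\Phi)=\sum_{j\ge1}\lambda^{-j}b_j$.

The functional $B$ depends on $\Phi$ only through $\varphi(u)=\ell(\Phi(u,\cdot))$. Therefore $\ell(1)B(\Phi)$ equals the value of $B$ on the function $(u,v)\mapsto\varphi(u)$. By the symmetry $u_n\leftrightarrow v_n$, that value is $\lim_n\lambda^{-n}K^n\varphi(0)=h(0)\ell(\varphi)$. Lemma~\ref{lem:gap} gives $h(0)/\ell(1)=\tau+O(\eta)$ and $\ell(\varphi)=\avg{y\tilde y\Phi(g,\tilde g)}/\tau^2+O(\eta)$, which proves (b).

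(c) A field $x$ attached at one end of a chain of $m\ge2$ sites produces at the other end the field
\[
\mathsf M(x)=u_m+\frac{c_m^2x}{1-v_mx}.
\]
Here $X(\mathsf M(x))\le C\cZ_m$ and $|1-v_mx|^{-1}\le X(v_m)$. The law of $g$ is stationary, so $R_m\phi(x)=\avg{\phi(\mathsf M(x))-\phi(\mathsf M(g))}$.

Expand around $u_m$. The term $\phi(u_m)$ cancels. The linear terms are $c_m^2$ or $\bar c_m^2$ times a tame function of $(u_m,v_m,x)$, and are bounded by (a). The remainder is at most $C|c_m|^4\cZ_mX(x)^r$, and is bounded by Lemma~\ref{lem:three}. Every derivative with respect to $x$ has the same structure.

(d) Use Eq.~\eqref{eq:tele} with $a=b=0$, and split $\cL_{00}^{n-j}$ into the average over $\tilde g$ and $R_{n-j}$. The averages telescope to $\avg{\Phi(u_n,\tilde g)}$. By symmetry and (c), this is $\avg{\Phi(g,\tilde g)}+O((\theta/k)^n)$.

It remains to bound $\avg{(R_{n-j}\Phi_j)(v_j)}$. For $j=1$ this follows from (c). For $j\ge2$ expand $\Phi_j$ in $u_j-u_{j-1}=c_{j-1}^2v_j$. The second-order remainder contributes $O((\theta/k)^n)$, by (c) and Lemma~\ref{lem:three}. Averaging over $A_j$, the holomorphic linear term becomes $\avg{c_{j-1}^2\tilde\Phi(u_{j-1},v_{j-1})}$, where
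\[
\tilde\Phi(u,x)=\avg{x'\,[R_{n-j}\partial_u\Phi(u,\cdot)](x')}.
\]
By (c), $\tilde\Phi$ is $(\theta/k)^{n-j}$ times a tame function. By (a), this term is $O((\theta/k)^n)$. The antiholomorphic term is treated in the same way, and summing over $j$ proves (d).
\end{proof}

\section{Proof of Theorem~\ref{th:1}}\label{app:proof}

\subsection{Reduction to a single function}

Removing the base of the loop leaves an open chain of $n=L-1$ sites. After a gauge transformation, the chain gives the base the self-energy
\[
S_L=u_n+v_n+2\sigma c_n .
\]
On the BL the corresponding self-energy is $g+\tilde g$.

Define $f_0(S)=\avg{f(1/(A-S))}$ and $f_1(x)=\avg{f_0(x+\tilde g)}$. Let $A'$ be defined as $A$, with $k-2$ cavity fields. Then
\[
\delta(L,0)=\avg{f_0(S_L)}-\avg{f_0(g+\tilde g)},\qquad
\delta(L,L_1)=\Big\langle(R_{L_1-1}f_1)\Big(\frac1{A'-S_L}\Big)\Big\rangle
\]
for $L_1\ge1$. By Lemma~\ref{lem:ends}(c), the series $\Theta=\sum_{m\ge0}k^mR_mf_1$ converges to a tame function, and $\avg{\Theta(g)}=0$. The sum over legs in Eq.~\eqref{eq:B} therefore converges absolutely, and
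\begin{equation}\label{eq:Psi}
\delta_L=\avg{\Psi(S_L)}-\avg{\Psi(g+\tilde g)},\qquad
\Psi(S)=f_0(S)+(k-1)\Big\langle\Theta\Big(\frac1{A'-S}\Big)\Big\rangle .
\end{equation}
The function $\Psi$ is tame, because $X(1/(A'-S))\le2(1+|A'|^2)X(S)$.

\subsection{Expansion at large $L$}

By Eq.~\eqref{eq:ends} we may expand around $u_n+v_n$:
\begin{align*}
\Psi(S_L)={}&\Psi+2\sigma(c_n\partial\Psi+\bar c_n\bar\partial\Psi)+2(c_n^2\partial^2\Psi+\bar c_n^2\bar\partial^2\Psi)\\
&+|c_n|^2\Delta\Psi+O(|c_n|^3\cZ_n).
\end{align*}
We multiply by $k^n$ and average each term.
\begin{itemize}
\item The first term cancels $\avg{\Psi(g+\tilde g)}$ up to $O(\theta^n)$, by Lemma~\ref{lem:ends}(d).
\item The term in $\sigma$ vanishes for random signs. For uniform hopping it is $O(\theta^n)$, by~\eqref{eq:cond} and Lemma~\ref{lem:ends}(a).
\item The terms in $c_n^2$ and $\bar c_n^2$ are $O(\theta^n)$, by Lemma~\ref{lem:ends}(a).
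\item The remainder is $O(\theta^n)$, by Lemma~\ref{lem:three}.
\end{itemize}
Only the Laplacian survives, and Lemma~\ref{lem:ends}(b) gives
\begin{equation}\label{eq:pre}
k^L\delta_L=\lambda^L\Big[\frac k\tau\avg{y\tilde y\,\Delta\Psi(g+\tilde g)}+O(\eta)\Big]+O(\theta^L).
\end{equation}

\subsection{Summation of the leg}

For tame $\phi$ let $Q(\phi)=\avg{y^2\Delta\phi(g)}$. The map $x\mapsto x'$ is holomorphic with derivative $x'^2$, so that $\Delta[\phi(x')]=|x'|^4(\Delta\phi)(x')$. Square the first identity in Eq.~\eqref{eq:ward}, and separate the $k$ diagonal terms $y_j^2$ from the $k(k-1)$ terms $y_iy_j$ with $i\ne j$. This gives
\[
Q(\phi)=kQ(\cL_{00}\phi)+k(k-1)\Big\langle y\tilde y\,\Delta_S\,\phi\Big(\frac1{A'-S}\Big)\Big|_{S=g+\tilde g}\Big\rangle+O(\eta).
\]
The second identity in Eq.~\eqref{eq:ward} gives in the same way
\[
\avg{\cD f}=(k+1)Q(f_1)+k(k+1)\avg{y\tilde y\,\Delta f_0(g+\tilde g)}+O(\eta).
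\]
Take $\phi=\Theta$ in the first relation. Since $\Theta-k\cL_{00}\Theta$ equals $f_1$ up to a constant, the relation expresses $Q(f_1)$ through the second term of $\Psi$. Substituting in the second relation, we obtain
\begin{equation}
\avg{\cD f}=k(k+1)\avg{y\tilde y\,\Delta\Psi(g+\tilde g)}+O(\eta).
\end{equation}
With Eq.~\eqref{eq:pre} and $\tau=\cT/4$, this is Eq.~\eqref{eq:main}. Equation~\eqref{eq:lambda} was proved in Lemma~\ref{lem:gap}.\qed

\subsection{Two further consequences}

Equation~\eqref{eq:pre} with $f_0$ in place of $\Psi$ gives the amplitude $\delta(L,0)$. For $f=\ln\rho$ one has $\Delta_S\ln\im[1/(A-S)]=-[\im(S-A)]^{-2}$, which yields Eq.~\eqref{eq:noleg}.

Consider finally two sites of the BL separated by a chain of $n=L-1$ sites. Their Green's functions are
\[
\frac1{B-u_n-c_n^2/(B'-v_n)}\qquad\text{and}\qquad\frac1{B'-v_n-c_n^2/(B-u_n)},
\]
where $B$ and $B'$ are independent copies of $A-\tilde g$. Expand the product of the two observables to first order in $c_n^2$ and $\bar c_n^2$. By Lemma~\ref{lem:ends}(d), the zeroth order is the disconnected part up to $O((\theta/k)^n)$. The first order and the remainder are $O((\theta/k)^n)$, by Lemma~\ref{lem:ends}(a) and Lemma~\ref{lem:three}. Hence $k^LC_{\rm BL}(L)=O(\theta^L)$.

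\end{document}
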